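\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cH{\mathcal H}
\newcommand\cG{\mathcal G}
\newcommand\gS{\mathfrak S}
\newcommand\Ssa{\mathfrak S_p^{\rm sa}}
\newcommand\wt{\widetilde}
\newcommand\eps{\varepsilon}
\newcommand\ess{{\rm ess}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\supp{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Boundary values of the Weyl function and the stability of
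absolutely continuous parts of self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} By a theorem of Malamud and Neidhardt, the absolutely
continuous part of a self-adjoint extension $A_0$ of a symmetric operator
survives every change of extension with compact resolvent difference if the
Weyl function $M$ has bounded boundary values almost everywhere. We extend this
theorem to all Schatten ideals $\gS_p$ and prove a converse. For absolutely
continuous spectrum of finite multiplicity, the following are equivalent:
$D^*MD$ has bounded boundary values a.e.\ for every $D\in\gS_{2p}$; the
absolutely continuous part is stable under $\gS_p$-perturbations, and remains
so after adding any direct summand whose Weyl function has the former property.
Neither the summand nor the finiteness of the multiplicity can be omitted. We
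also replace compactness by a Fredholm condition, which gives a sharp bound on
the essential norm of the resolvent difference, and we show that every
symmetric operator with equal deficiency indices has an $ac$-minimal extension.

\section{Introduction}

Two classical results describe the behaviour of the absolutely continuous part
(the $ac$-part) of a self-adjoint operator under perturbations from the
Schatten ideals $\gS_p$. A trace class perturbation preserves it up to unitary
equivalence (Kato and Rosenblum), and so does a trace class change of the
resolvent (Birman and Krein \cite{BK}). For $p>1$ a suitable perturbation from
$\gS_p$ removes it altogether (Weyl, von Neumann and Kuroda), see
\cite[Chapter X]{Ka}.

Malamud and Neidhardt \cite{MN1} asked what becomes of the second result if
only extensions of a fixed symmetric operator are admitted. By a \emph{pair}
$\{A,A_0\}$ we mean a closed densely defined symmetric operator $A$ together
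with a self-adjoint extension $A_0$. We always take $A$ simple, since a
self-adjoint summand of $A$ is common to all its extensions. A self-adjoint
extension $\wt A$ of $A$ is called an \emph{$\gS_p$-perturbation} of $A_0$ if
\[
(\wt A-i)^{-1}-(A_0-i)^{-1}\in\gS_p ,
\]
where $\gS_\infty$ is the ideal of compact operators. We write $N_{\wt A}(t)$
for the multiplicity function of the $ac$-part of $\wt A$. It is defined for
a.e.\ $t\in\R$ and determines that part up to unitary equivalence. The pair is
\emph{$p$-stable} if $N_{\wt A}=N_{A_0}$ a.e.\ for every $\gS_p$-perturbation.

A pair is encoded by its Weyl function $M$, a holomorphic function on $\C_+$
whose values are bounded operators with non-negative imaginary part in an
auxiliary space $\cH$ (Section 2). For any such function $F$ put
\[
\cG(F):=\Big\{t\in\R:\ \sup_{0<y\le1}\|F(t+iy)\|=\infty\Big\}.
\]

\begin{theorem}[{\cite[Theorem 4.3]{MN1}, \cite[Theorem 2.9]{MN2}}]\label{MN}
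Every $\gS_\infty$-perturbation $\wt A$ of $A_0$ satisfies $N_{\wt A}=N_{A_0}$
a.e.\ outside $\cG(M)$.
\end{theorem}

This theorem leaves open what happens on $\cG(M)$, and what the right
hypothesis is for $1<p<\infty$. To our knowledge no converse has been proved.

\begin{definition}
Let $\cG_p$ be the smallest set, modulo null sets, which contains $\cG(D^*MD)$
for each $D\in\gS_{2p}(\cH)$. The pair is \emph{$p$-regular} if $\cG_p$ is a
null set.
\end{definition}

The sets $\cG_p$ increase with $p$. The set $\cG_1$ is null and
$\cG_\infty=\cG(M)$, see Lemma \ref{Gp}. Our main result is the following.

\begin{theorem}\label{main}
Let $1<p\le\infty$ and let $\{A,A_0\}$ be any pair.

{\rm(i)} Every $\gS_p$-perturbation $\wt A$ of $A_0$ satisfies
$N_{\wt A}=N_{A_0}$ a.e.\ outside $\cG_p$.

{\rm(ii)} There are a $p$-regular pair $\{S,S_0\}$ with $N_{S_0}=1$ a.e., and a
self-adjoint extension $\wt A$ of $A\oplus S$ which is an $\gS_p$-perturbation
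of $A_0\oplus S_0$, such that $N_{\wt A}\le N_{A_0}$ a.e.\ on $\cG_p$.
\end{theorem}

In (ii) the multiplicity of $A_0\oplus S_0$ equals $N_{A_0}+1$. Where it is
finite, it therefore drops exactly on $\cG_p$. Sums of two $p$-regular pairs are
$p$-regular, so we obtain a characterization.

\begin{corollary}\label{iff}
Let $1<p\le\infty$ and $N_{A_0}<\infty$ a.e. Then $\{A,A_0\}$ is $p$-regular if
and only if $\{A\oplus S,A_0\oplus S_0\}$ is $p$-stable for every $p$-regular
pair $\{S,S_0\}$.
\end{corollary}

For $p=\infty$ this turns Theorem \ref{MN} into a necessary and sufficient
condition. One would like to say simply that a $p$-stable pair is $p$-regular.
This is false for every $p>1$, even if $A_0$ has no $ac$-part, and Corollary
\ref{iff} is false without the assumption $N_{A_0}<\infty$ (Section 7). The
summand can, however, be dispensed with for infinite sums of copies of one pair,
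the class considered in \cite[Corollary 5.10]{MN1}.

\begin{theorem}\label{copies}
Let $\{A,A_0\}$ be the orthogonal sum of infinitely many copies of one pair.
Then some $\gS_\infty$-perturbation $\wt A$ satisfies $N_{\wt A}=\infty$ a.e.\
on $\cG(M)$. In particular, if $A_0$ has no $ac$-part, then the pair is
$\infty$-stable if and only if $\cG(M)$ is a null set.
\end{theorem}

Theorem \ref{MN} can also be improved in its other assumption, the compactness.
Below $\|\cdot\|_\ess$ is the essential norm, and the normalization $M(i)=iI$
can always be achieved \cite[Lemma 5.1]{MN1}.

\begin{theorem}\label{essnorm}
Let $M(i)=iI$, let $\wt A$ be any self-adjoint extension of $A$, and put
$\kappa:=\|(\wt A-i)^{-1}-(A_0-i)^{-1}\|_\ess$. Then $N_{\wt A}(t)=N_{A_0}(t)$
for a.e.\ $t\notin\cG(M)$ such that
\begin{equation}\label{kappa}
\kappa^2\big(1+\|M(t+i0)\|_\ess^2\big)<1 .
\end{equation}
The constant $1$ on the right cannot be increased.
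\end{theorem}

Following \cite{MN1}, an extension $\wt A$ is called \emph{$ac$-minimal} if
$N_{\wt A}\le N_{A'}$ a.e.\ for every self-adjoint extension $A'$. Such
extensions were found in \cite{MN1,MN2} for certain direct sums and
Sturm--Liouville operators. We show that they always exist and are generic
(Theorem \ref{generic}). For a single pair of finite multiplicity we prove that
$p$-stability is equivalent to a continuity property of the boundary values of
$M$ (Theorem \ref{crit}). This criterion is exact, but it is not a pointwise
condition like $p$-regularity. We also stress that Theorem \ref{main}(ii)
concerns the $ac$-multiplicity only; pure point spectrum is not claimed.

Part (i) of Theorem \ref{main} is the easy half. Its proof adapts the splitting
into a small and a finite rank part used in \cite{MN1}, and is close in spirit
to stationary scattering theory \cite{Ya}; see also \cite{Az}. Theorem
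\ref{fredholm} below extends a formula known for finite defect
\cite[Theorem 5.6]{LT}. The use of Baire category is inspired by Simon
\cite{Si}, Lemma \ref{face} is related to the value distribution theory of
Breimesser and Pearson \cite{BP}, and the widely separated scatterers of
Section 6.1 go back to Pearson \cite{Pe}. The first example of Section 7 rests
on the decoupling idea of Simon and Spencer \cite{SS}.

Section 2 collects known facts. Section 3 studies boundary values of operator
$R$-functions. Theorems \ref{main}(i) and \ref{essnorm} are proved in
Section 4, and $ac$-minimality is treated in Section 5. Section 6 contains the
proofs of Theorems \ref{main}(ii) and \ref{copies}, and Section 7 the examples.

\medskip\noindent{\bf Notations.} Hilbert spaces are separable,
$\|\cdot\|_p$ is the norm of $\gS_p$, $1/p+1/q=1$, and $T^{-*}:=(T^{-1})^*$.
The harmonic measure of $\C_+$ at $z$ is $\omega(z,\cdot)$, and
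$d\omega:=\omega(i,dt)=\rho(t)\,dt$ with $\rho(t)=\pi^{-1}(1+t^2)^{-1}$. The word
``measure'' refers to $\omega$. Subsets of $\R$ are measurable and are compared
modulo null sets. We fix an orthonormal basis of $\cH$; the span of its first
$k\ge0$ vectors is $\cH_k$, with projection $P_k$. The compression of $T$ to a
subspace $V$ is $[T]_V$, and $[T]_k:=[T]_{\cH_k}$. A real argument of a function
defined on $\C_+$ indicates its normal boundary value.

\section{Preliminaries}

\subsection{$R$-functions}

An $R$-function is a holomorphic function $F$ on $\C_+$ with bounded operator
values and $\im F\ge0$. Its Cayley transform
\[
W:=(F-i)(F+i)^{-1}=I-2i(F+i)^{-1}
\]
is contractive. We need three standard facts.

(F1) A scalar $R$-function $f$ has finite boundary values a.e., and
\[
\im f(z)\ge\int\im f(t)\,\omega(z,dt),\qquad
\int|f(t)|^{1/2}d\omega\le|2f(i)|^{1/2}.
\]
Hence a family of matrix $R$-functions of fixed size which is bounded at $z=i$
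has boundary values bounded in measure.

(F2) A bounded holomorphic operator function has strong boundary values a.e.\
and is their Poisson integral \cite[Chapter V]{SF}. Consequently, if a uniformly
bounded sequence of such functions converges weakly at each point of $\C_+$,
then the boundary values converge weakly as multiplication operators in
$L^2(\omega;\cH)$.

(F3) An $R$-function with values in $\gS_1$ has boundary values in the norm of
$\gS_2$ a.e., see \cite{BE} and \cite[Theorem 2.2]{GMN}.

\subsection{Boundary triplets and Weyl functions}

Our references are \cite{DM1,DM2,GG} and \cite[Section 2]{MN1}. A boundary
triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$ consists of a Hilbert space and a
surjection $(\Gamma_0,\Gamma_1):\dom A^*\to\cH\oplus\cH$ with
\[
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\]
We choose it so that $\dom A_0=\ker\Gamma_0$. The $\gamma$-field and the Weyl
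function are $\gamma(z):=(\Gamma_0\upharpoonright\ker(A^*-z))^{-1}$ and
$M(z):=\Gamma_1\gamma(z)$. The operator $\im M(z)=\im z\,\gamma(z)^*\gamma(z)$ is
boundedly invertible. Another admissible triplet replaces $M$ by $R^*MR+R_0$
with bounded $R$, $R^{-1}$ and $R_0=R_0^*$, so $\cG_p$ depends only on the pair.

Conversely, an $R$-function $M$ is the Weyl function of a pair if $\im M(i)$ is
boundedly invertible, $M(iy)/y\to0$ strongly, and $y\im(M(iy)h,h)\to\infty$ for
$h\ne0$ as $y\to\infty$. This applies to $iI$ and to $\tan z\cdot I+Y(z)$, where
$Y$ is an $R$-function with $\|Y(z)\|\le C/\im z$.

The self-adjoint extensions $\wt A$ correspond to the self-adjoint relations
$\Theta=(\Gamma_0,\Gamma_1)\dom\wt A$, and
\begin{equation}\label{krein}
(\wt A-i)^{-1}-(A_0-i)^{-1}=\gamma(i)(\Theta-M(i))^{-1}\gamma(-i)^*.
\end{equation}
Two extensions have resolvent difference in $\gS_p$ if and only if the
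corresponding relations do. We use two parametrizations.

\emph{Unitary parameters.} Put $\Gamma_\pm:=\Gamma_1\pm i\Gamma_0$ and
$U:=I-2i(\Theta+i)^{-1}$. Then $U$ runs through all unitary operators, and $\wt A$
is $A^{(U)}:=A^*\upharpoonright\ker(\Gamma_--U\Gamma_+)$. Replacing $\Gamma_-$ by
$U^*\Gamma_-$ gives a triplet for the pair $\{A,A^{(U)}\}$. Its Weyl function
$M^{(U)}$ has Cayley transform $U^*W$, where $W$ is that of $M$.

\emph{Bounded parameters.} For bounded $K$ with $\im K\le0$ the function
\[
M_K:=M(I+KM)^{-1}=(K+M^{-1})^{-1}
\]
is an $R$-function. If $K=K^*$, then $\{\cH,\Gamma_0+K\Gamma_1,\Gamma_1\}$ is a
triplet with Weyl function $M_K$ for the extension $A(K)$ with $\Theta=-K^{-1}$,
and
\begin{equation}\label{imK}
\im M_K=(I+KM)^{-*}\im M\,(I+KM)^{-1}=(I+MK)^{-1}\im M\,(I+MK)^{-*}.
\end{equation}
Moreover, $(M_K)_L=M_{K+L}$. If $K$ acts in a finite-dimensional subspace $V$ and
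vanishes on $V^\perp$, then
\begin{equation}\label{compr}
[M_K]_V=[M]_V(I+K[M]_V)^{-1}.
\end{equation}
This persists a.e.\ on $\R$, because the inverse equals $I-K[M_K]_V$.

\subsection{Weyl function and spectral multiplicity}

By \cite[Proposition 3.2]{MN1}, $N_{A_0}(t)=\rank\im(D^*MD)(t)$ a.e.\ for every
injective $D\in\gS_2$ with dense range. It follows that, for any choice of the
basis,
\begin{equation}\label{mult}
N_{A_0}(t)=\sup_k\rank\im[M]_k(t)\quad\text{a.e.},
\end{equation}
and that here $M$ may be replaced by $DMD$ for any bounded injective $D=D^*$.

Let $\Ssa$ be the real Banach space of self-adjoint operators in $\gS_p(\cH)$, and
write $N_K:=N_{A(K)}$. By the Birman--Krein theorem,
\begin{equation}\label{finrank}
N_{K+L}=N_K\quad\text{a.e.\ if $L=L^*$ has finite rank.}
\end{equation}
For $K\in\Ssa$ the extension $A(K)$ is an $\gS_p$-perturbation of $A_0$.
Conversely, let $\wt A$ be an $\gS_p$-perturbation with relation $\Theta$. The
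projection $Q$ onto $\ker\Theta$ has finite rank, $K:=-(\Theta+Q)^{-1}\in\Ssa$,
and $N_{\wt A}=N_K$. So it suffices to study $N_K$ for $K\in\Ssa$.

\section{Boundary values of $R$-functions}

\subsection{A Fredholm alternative}

Every contraction $W$ satisfies
\begin{equation}\label{contr}
\|(I-W)u\|^2\le2\re((I-W)u,u).
\end{equation}

\begin{theorem}\label{alt}
Let $F$ be an $R$-function with Cayley transform $W$. For a.e.\ $t$ the following
are equivalent:

{\rm(a)} $t\notin\cG(F)$;

{\rm(b)} $\liminf_{y\downarrow0}\|F(t+iy)\|<\infty$;

{\rm(c)} $I-W(t)$ is boundedly invertible;

{\rm(d)} $I-W(t)$ is a Fredholm operator;

{\rm(e)} $I-W(t)$ is bounded below on $\cH_k^\perp$ for some $k\ge0$.

\noindent For a.e.\ such $t$ the strong limit $F(t)$ exists, and
\begin{equation}\label{imF}
\im F(t)=(I-W(t))^{-*}\big(I-W(t)^*W(t)\big)(I-W(t))^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d)$\Rightarrow$(e) are
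clear. Since $F+i=2i(I-W)^{-1}$, condition (b) implies (e) with $k=0$.

Put $T:=I-W+P_k$. By \eqref{contr}, condition (e) implies that $t$ belongs to
$E:=\{t:\re T(t)\ge c\}$ for some rational $c>0$. Fix $k$ and $c$ with
$\omega(E)>0$. As $\re T\ge0$, the Poisson formula gives
$\re T(z)\ge c\,\omega(z,E)$. For a.e.\ $t\in E$ we have $\omega(t+iy,E)\to1$, so
$T(t+iy)^{-1}$ stays bounded and converges strongly to $T(t)^{-1}$. If $k=0$,
this proves (a), (c) and the existence of $F(t)=i(I+W(t))(I-W(t))^{-1}$, whence
\eqref{imF}.

Let $k>0$. From $\re T\ge P_k$ we get $\|[T(z)^{-1}]_k\|\le1$, so
$d(z):=\det(I-[T(z)^{-1}]_k)$ is a bounded holomorphic function. Since
$I-W=(I-P_kT^{-1})T$, the operator $I-W$ is invertible exactly when $d\ne0$, both
in $\C_+$ and a.e.\ on $E$. It is invertible in $\C_+$. Hence $d\not\equiv0$, and
so $d(t)\ne0$ a.e. Thus (c) holds a.e.\ on $E$, and we are back in the case $k=0$.
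\end{proof}

\begin{lemma}\label{Gp}
{\rm(i)} $\cG_p=\cG(DMD)$ for some injective $D\ge0$ in $\gS_{2p}$.

{\rm(ii)} $\cG_\infty=\cG(M)$, and $\cG_1$ is null.

{\rm(iii)} A pair is $p$-regular if $M=M_1+M_2$ with $R$-functions $M_1$, $M_2$
such that $\cG(M_1)$ is null and $M_2$ has values in $\gS_q$.

{\rm(iv)} Adding a $p$-regular pair as a direct summand does not enlarge $\cG_p$.
\end{lemma}

\begin{proof}
(i) The set $\cG_p$ is the union of countably many sets $\cG(D_n^*MD_n)$, and we
may assume that $D_1^*$ is injective. Let $D:=(\sum c_nD_nD_n^*)^{1/2}$ with
sufficiently small $c_n>0$. Then $D_n=DC_n$ with bounded $C_n$, so
$\cG(D_n^*MD_n)\subset\cG(DMD)$.

(ii) Clearly $\cG_\infty\subset\cG(M)$. On $\cG(M)$ the functions
$\sup_{0<y\le1}\|[M]_k(t+iy)\|$ increase to $\infty$ with $k$. Choose $k_n$ such
that the $k_n$-th function exceeds $8^n$ on $\cG(M)$ outside a set of measure
$2^{-n}$. Then $D:=\sum2^{-n}P_{k_n}$ is compact, and $\cG(DMD)\supset\cG(M)$ by
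the Borel--Cantelli lemma. The claim about $\cG_1$ follows from (F3).

(iii) For $D\in\gS_{2p}$ the function $D^*M_2D$ has values in $\gS_1$. Apply (F3).

(iv) Write $D^*(M\oplus M')D=D_1^*MD_1+D_2^*M'D_2$ and use the polar
decompositions of $D_1^*$ and $D_2^*$.
\end{proof}

\subsection{Two approximation lemmas}

\begin{lemma}\label{face}
Let $X_n$, $X$ be matrix $R$-functions with $X_n\to X$ pointwise on $\C_+$, and
let $Q(t)$ be the projection onto $\ker\im X(t)$. Then $(X_n-X)Q\to0$ and
$Q(X_n-X)\to0$ in measure on $\R$.
\end{lemma}

\begin{proof}
Let $W_n$, $W$ be the Cayley transforms, and put $\xi:=(X+i)Q/\|X+i\|$ on $\R$.
Since $\|(X+i)h\|^2-\|(X-i)h\|^2=4(\im X\,h,h)$, we have $\|W\xi\|_2=\|\xi\|_2$.
By (F2),
\[
\int\|(W_n-W)\xi\|_2^2\,d\omega\le
2\int\big(\|\xi\|_2^2-\re\tr(\xi^*W^*W_n\xi)\big)\,d\omega\to0 .
\]
Now $W_n-W=2i(X_n+i)^{-1}(X_n-X)(X+i)^{-1}$, and the $X_n$ are bounded in measure
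by (F1). This gives the first claim. The second is obtained in the same way from
$W_n^*$ and $\xi:=(X^*-i)Q/\|X+i\|$.
\end{proof}

\begin{lemma}\label{amp}
Let $F$ be an $R$-function, let $\Delta_1,\dots,\Delta_r$ be disjoint subsets of
$\cG(F)$, and let $\eta>0$. There are a space $V=\cH_k$, mutually orthogonal
subspaces $V_j\subset V$, a set $E\subset\bigcup\Delta_j$ with
$\omega(\bigcup\Delta_j\setminus E)<\eta$, and a measurable function $u:E\to V$
with finitely many values, such that
\[
\|u(t)\|=1,\qquad u(t)\in V_j\ \text{ on }E\cap\Delta_j,\qquad
\|([F]_V(t)+i)^{-1}u(t)\|\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\tau>0$, let $k_0:=0$, and suppose that $k_{j-1}$ has been chosen. Enumerate
a countable dense set of unit vectors in $\cH_{k_{j-1}}^\perp$ consisting of
finite combinations of basis vectors. By Theorem \ref{alt}, condition (e) fails
for a.e.\ $t\in\Delta_j$. So we can let $u(t)$ be the first vector of the list
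with $\|(I-W(t))u(t)\|<\tau$. After removing from $\Delta_j$ a set of measure less
than $\tau/r$, only finitely many values remain. They lie in
$V_j:=\cH_{k_j}\ominus\cH_{k_{j-1}}$ for some $k_j$. This defines $u$ on a set
$E'$.

Let $W_k$ be the Cayley transform of $[F]_k$. The contractions
$([F]_k(z)+i)^{-1}P_k$ map $(F(z)+i)h$ to $h$ if $h\in\cH_k$. Hence
$W_k(z)P_k\to W(z)$ strongly. By \eqref{contr} and (F2),
\[
\limsup_k\int_{E'}\|(I-W_k)u\|^2d\omega\le2\re\int_{E'}((I-W)u,u)\,d\omega\le2\tau .
\]
Since $I-W_k=2i([F]_k+i)^{-1}$, Chebyshev's inequality gives the claim for small
$\tau$ and large $k$.
\end{proof}

\section{Unitary equivalence}

\subsection{Non-compact perturbations}

\begin{theorem}\label{fredholm}
Let $W$ be the Cayley transform of the Weyl function and let $U$ be unitary. For
a.e.\ $t$ such that $U-W(t)$ is a Fredholm operator,
\[
N_{A^{(U)}}(t)=\rank\big(I-W(t)^*W(t)\big).
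\]
Thus the $ac$-parts of any two self-adjoint extensions $A^{(U_1)}$, $A^{(U_2)}$ are
unitarily equivalent over the set where both operators $U_j-W(t)$ are Fredholm.
\end{theorem}

\begin{proof}
Apply Theorem \ref{alt} to $M^{(U)}$, whose Cayley transform is $U^*W$, and use
\eqref{imF} and \eqref{mult}.
\end{proof}

Theorem \ref{MN} is the special case $U_1=I$, $U_2-I\in\gS_\infty$.

\begin{proof}[Proof of Theorem \ref{essnorm}]
Let $\wt A=A^{(U)}$. Since $M(i)=iI$, the operators $\gamma(\pm i)$ are isometries,
and \eqref{krein} gives $\|I-U\|_\ess=2\kappa$. Assume \eqref{kappa}, so that
$\kappa<1$. In the Calkin algebra $I+U$ is then invertible, and $(I+U)^{-1}(I-U)$
has norm $\kappa(1-\kappa^2)^{-1/2}$. Therefore \eqref{kappa} implies that
\[
(U-W(t))(M(t)+i)=i(I+U)-(I-U)M(t)
\]
is Fredholm. As $I-W(t)$ is invertible too, Theorem \ref{fredholm} applies.

For sharpness let $\cH=L^2(-b,b)$ and $M=\mu I$ with $\mu(z)=\tan z/\tanh1$, so
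that $N_{A_0}=0$. Let $K$ be multiplication by the variable, and $\wt A=A(K)$.
Then $\kappa^2=b^2/(1+b^2)$ and $(M_K1,1)=\int_{-b}^b(s+1/\mu)^{-1}ds$. Hence
$N_K(t)\ge1$ for a.e.\ $t$ with $b|\mu(t)|>1$, that is, wherever the left side of
\eqref{kappa} exceeds $1$.
\end{proof}

\subsection{Schatten class perturbations}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $K\in\Ssa$ have eigenvalues $k_j$. Choose $d_j>0$ such that $k_j/d_j^2\to0$
and $D:=\diag(d_j)\in\gS_{2p}$. Then $K=DCD$ with compact $C=C^*$. Put $F:=DMD$.
The complement of $\cG_p$ is covered by the sets
$E_n:=\{t:\sup_{0<y\le1}\|F(t+iy)\|\le n\}$.

Fix $n$ and write $C=C'+C''$ with self-adjoint terms, where $\|C'\|\le1/(2n)$ and
$C''$ has finite rank. By \eqref{finrank}, $N_K=N_{K'}$ for $K':=DC'D$. We have
$DM_{K'}D=F(I+C'F)^{-1}$. For a.e.\ $t\in E_n$ this function converges strongly to
$F(t)(I+C'F(t))^{-1}$, by Theorem \ref{alt}. The imaginary part of the limit is
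congruent to $\im F(t)$, as in \eqref{imK}, so the two have equal rank. By
\eqref{mult} and the remark following it, $N_{K'}=N_0$ a.e.\ on $E_n$.
\end{proof}

\section{$ac$-minimal extensions}

For $\Delta\subset\R$ consider the map
\[
\beta_\Delta:\ \Ssa\ni K\mapsto\big([M_K]_k(t),\ t\in\Delta\big)_{k\ge1}.
\]
Its target carries the separable metrizable topology of convergence in measure of
each component.

\subsection{Generic extensions}

\begin{theorem}\label{generic}
{\rm(i)} The map $\beta_\R$ is continuous at each point of a dense $G_\delta$
subset of $\Ssa$. If $\beta_\Delta$ is continuous at $K_*$, then $N_{K_*}\le N_K$
a.e.\ on $\Delta$ for every $K\in\Ssa$.

{\rm(ii)} The extension $A^{(U)}$ is $ac$-minimal for all $U$ in a dense $G_\delta$
subset of the unitary group of $\cH$, taken with the strong topology.
\end{theorem}

\begin{proof}
(i) The maps $K\mapsto([M_K]_k(\cdot+i/n))_k$ are continuous and converge pointwise
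to $\beta_\R$ as $n\to\infty$. By Baire's theorem \cite[Theorem 24.14]{Ke}, such a
limit on a complete metric space is continuous on a dense $G_\delta$ set. Given
$K$, choose self-adjoint $L_n$ of finite rank with $K+L_n\to K_*$. By
\eqref{finrank} and \eqref{mult}, $\rank\im[M_{K+L_n}]_k\le N_K$ a.e. This
inequality survives convergence in measure, so $N_{K_*}\le N_K$ on $\Delta$.

(ii) The unitary group is completely metrizable. Since $\|W(z)\|<1$, the map
$U\mapsto M^{(U)}(z)$ is strongly continuous. For each unitary $U'$ the unitary
operators $U$ with $\rank(U-U')<\infty$ are dense, and they satisfy
$N_{A^{(U)}}=N_{A^{(U')}}$ by the Birman--Krein theorem. So the argument of (i)
applies.
\end{proof}

\subsection{A criterion for stability}

\begin{theorem}\label{crit}
Let $N_{A_0}<\infty$ a.e.\ on $\Delta$.

{\rm(i)} All $\gS_p$-perturbations satisfy $N_{\wt A}\ge N_{A_0}$ a.e.\ on $\Delta$
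if and only if $\beta_\Delta$ is continuous at $0$.

{\rm(ii)} All $\gS_p$-perturbations satisfy $N_{\wt A}=N_{A_0}$ a.e.\ on $\Delta$
if and only if $\beta_\Delta$ is continuous on $\Ssa$.
\end{theorem}

\begin{proof}
The ``if'' parts follow from Theorem \ref{generic}(i). The ``only if'' part of (ii)
follows by applying (i) to each pair $\{A,A(K)\}$. So assume that
$N_K\ge N:=N_0$ on $\Delta$ for all $K\in\Ssa$, and let $K_n\to0$ in $\Ssa$. We fix
$l$ and show that $[M_{K_n}]_l\to[M]_l$ in measure on $\Delta$. The idea is to
carry the continuity from a generic point back to $0$. Let $0<\eps<1/6$.

\emph{Step 1.} Let $K_*$ be a point of continuity of $\beta_\R$. Then $N_{K_*}=N$ on
$\Delta$. Hence there are $r$ and $c>0$ such that $\im[M_{K_*}]_r(t)$ has $N(t)$
eigenvalues $\ge2c$ for $t\in\Delta$ outside a set of measure $\eps$. There is an
open ball around $K_*$ each of whose points $K$ satisfies
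$\|[M_K]_r-[M_{K_*}]_r\|\le\eps c$ outside a set of measure $\eps$. In this ball
choose $L=P_kLP_k$ with $k\ge\max(l,r)$. For large $n$ the ball contains $L+K_n$.

Put $X:=[M_L]_k$ and $X_n:=[M_{L+K_n}]_k$, and on the real line $Y:=\im X$. Then
$\rank Y\le N$ by \eqref{finrank}. By Lemma \ref{face},
\[
X_n=X+Y^{1/2}Z_nY^{1/2}+\Xi_n ,
\]
where $Z_n$ acts in $\ran Y$ and $\Xi_n\to0$ in measure. On $\Delta$, outside a set
of measure $3\eps$, the matrix $[Y]_r$ has $N$ eigenvalues $\ge c$, and
$\|[X_n-X]_r\|\le2\eps c$. The first property and $\rank Y\le N$ give
$Y^{1/2}P_rY^{1/2}\ge c$ on $\ran Y$. Therefore
\[
c\|Z_n\|\le\|P_rY^{1/2}Z_nY^{1/2}P_r\|\le2\eps c+\|\Xi_n\| .
\]
So, for large $n$, we have $\|Z_n\|\le3\eps$ on a set $\Delta_n\subset\Delta$ with
$\omega(\Delta\setminus\Delta_n)\le4\eps$.

\emph{Step 2.} Let $g(X'):=X'(I-LX')^{-1}$. By \eqref{compr}, $g(X)=[M]_k$ and
$g(X_n)=[M_{K_n}]_k$ a.e. Put
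\[
\Phi:=(I-LX)^{-1}L,\qquad T:=Y^{1/2}\Phi Y^{1/2},
\]
\[
R_1:=(I-XL)^{-1}Y^{1/2},\qquad R_2:=Y^{1/2}(I-LX)^{-1}.
\]
A direct computation gives $\im\Phi=\Phi^*Y\Phi$. Hence $\im T=T^*T$, and so
$\|T\|\le1$. Also $R_1R_1^*=R_2^*R_2=\im g(X)$, as in \eqref{imK}. For
$X'=X+Y^{1/2}ZY^{1/2}$ with $\|Z\|\le1/2$, the matrix
$I-LX'=(I-LX)(I-\Phi Y^{1/2}ZY^{1/2})$ is therefore invertible, and
\[
g(X')-g(X)=(I-XL)^{-1}(X'-X)(I-LX')^{-1}=R_1Z(I-TZ)^{-1}R_2 .
\]
Consequently $\|[g(X')-g(X)]_l\|\le2\|Z\|\,\|\im[M]_l\|$. For each fixed $t$ the map
$g$ is uniformly continuous near the compact set of these $X'$. So the term $\Xi_n$
contributes an error which tends to $0$ in measure, and
\[
\|[M_{K_n}]_l-[M]_l\|\le6\eps\|\im[M]_l\|+o(1)\quad\text{on }\Delta_n ,
\]
with $o(1)$ understood in measure. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Direct sums of symmetric operators}

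\subsection{Adding a regular summand}

The next proposition holds without any assumption on the multiplicity.

\begin{proposition}\label{disc}
Let $1<p\le\infty$. There is a $p$-regular pair $\{S,S_0\}$ with $N_{S_0}=1$ a.e.\
such that, for every $\Delta\subset\cG_p$ of positive measure, the map
$\beta_\Delta$ of the pair $\{A\oplus S,A_0\oplus S_0\}$ is discontinuous at $0$.
\end{proposition}

\begin{proof}
Take $D$ from Lemma \ref{Gp}(i) and put $F:=DMD$, so that $\cG(F)=\cG_p$.

\emph{Step 1: the $n$-th block.} Fix $n\ge1$; the objects of this step depend on
$n$, which we display only when necessary. Let $\delta:=2^{-n}$ and
$\eta:=\delta^4/n$. Let $b_j$ run through the multiples of $\delta^2$ in $[-n,n)$,
and apply Lemma \ref{amp} to the sets
\[
\Delta_j:=\{t\in\cG_p:\ b_j\le\tan t<b_j+\delta^2\}.
\]
We obtain $V$, $V_j$, $E$ and $u$, with $\omega(\cG_p\setminus E)\to0$ as
$n\to\infty$. Extend $u$ by zero to $\R$ and put
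\[
\Sigma:=\int uu^*\,d\omega,\qquad
C:=\Sigma^{1/(2p)}\ \ (p<\infty),\qquad C:=I_V\ \ (p=\infty).
\]
Then $\tr\Sigma\le1$, so $\|C\|\le\|C\|_{2p}\le1$. Each $V_j$ reduces $C$, and
$u(t)\in\ran\Sigma$ a.e.; below $C^{-1}$ is the inverse on $\ran\Sigma$. Define
$B:=b_jC^2$ on $V_j$ and $B:=0$ on the orthogonal complement of $\bigoplus V_j$ in
$V$. Then $B=B^*$ and $\|B\|\le n$.

Put $v(s):=\delta\cos(\nu s)u(s)$, with $\nu$ still to be chosen, and
\[
x(z):=\int\frac{v(s)\,d\omega(s)}{s-z},\quad
x^\sharp(z):=\int\frac{v(s)^*d\omega(s)}{s-z},\quad
Y(z):=\int\frac{v(s)v(s)^*d\omega(s)}{s-z}.
\]
The boundary value of the Cauchy integral of $\varphi\in L^2(\R)$ is $2\pi i$ times
the projection of $\varphi$ onto the positive frequencies. Hence, for large $\nu$,
\begin{equation}\label{osc}
\|x-\pi i\delta e^{i\nu t}\rho u\|_{L^2(\R)}\le\delta^2,\qquad
\|x^\sharp-\pi i\delta e^{i\nu t}\rho u^*\|_{L^2(\R)}\le\delta^2 .
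\end{equation}
Fix such a $\nu$. For the same reason
$\|Y\|_{L^2(\R;\gS_2)}\le2\pi\delta^2\|\rho\|_{L^2}=\sqrt{2\pi}\,\delta^2$, whence
\begin{equation}\label{Ybound}
\omega\{t:\|Y(t)\|>\lambda\delta^2\}\le2\pi/\lambda^2,\qquad\lambda>0 .
\end{equation}

\emph{Step 2: the pair $\{S,S_0\}$.} Let
$\cH_S:=\C e_0\oplus\bigoplus_nV^{(n)}$, an external sum of the spaces from Step 1.
Define $G:\cH_S\to L^2(\omega)$ by $Ge_0:=1$ and
\[
(Gh)(s):=(h,C_n^{-1}v_n(s)),\qquad h\in V^{(n)}.
\]
The restriction $G_n$ of $G$ to $V^{(n)}$ satisfies
$G_n^*G_n\le\delta_n^2\Sigma_n^{1/q}$. Hence $\|G_n\|_{2q}\le\delta_n$ and
$G\in\gS_{2q}$. Let $\{S,S_0\}$ be the pair with Weyl function
\[
M_S(z):=\tan z\cdot I+G^*(s-z)^{-1}G .
\]
It is $p$-regular by Lemma \ref{Gp}(iii). Take $e_0$ as the first basis vector. Each
finite compression of $M_S$ has imaginary part of rank one a.e.\ on $\R$, so
$N_{S_0}=1$. The sum of the two pairs has the Weyl function
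$\mathbf M:=M\oplus M_S$.

\emph{Step 3: the perturbations.} For $\im a\le0$ put
\[
K_n(a):=J\begin{pmatrix}B+a&I\\ I&0\end{pmatrix}J^*,\qquad
J:V\oplus V\to\cH\oplus\cH_S,\quad J(h,h'):=(\delta Dh,\,Ch'),
\]
where $Ch'$ is placed in the summand $V^{(n)}$. This operator is self-adjoint for
real $a$, and
\begin{equation}\label{small}
\sup_{-1\le a\le1}\|K_n(a)\|_p\le\delta^2(n+1)\|D\|_{2p}^2+2\delta\|D\|_{2p}\to0 .
\end{equation}
Let $m:=(\mathbf Me_0,e_0)$ and $m_{n,a}:=(\mathbf M_{K_n(a)}e_0,e_0)$. Inverting the
middle factor of $K_n(a)$, we find
\[
\mathbf M-\mathbf M_{K_n(a)}=\mathbf MJ
\begin{pmatrix}\delta^2[F]_V&I\\ I&C^2\tan z+Y-B-a\end{pmatrix}^{-1}J^*\mathbf M .
\]
Since $J^*\mathbf Me_0=(0,x)$ and $e_0^*\mathbf MJ=(0,x^\sharp)$, the Schur
complement formula yields
\begin{equation}\label{schur}
m-m_{n,a}=x^\sharp Z^{-1}x,\qquad
Z:=-a+(C^2\tan z-B)+Y-\delta^{-2}[F]_V^{-1}.
\end{equation}

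\emph{Step 4: a lower bound.} Given $\Delta$, fix $\lambda\ge3$ with
$2\pi/\lambda^2<\omega(\Delta)/2$. Take $a=-i\sigma$ with
$\sigma=\sigma_n:=12\lambda\delta^2$. Then $\im Z\ge\sigma$, so
$\|Z^{-1}\|\le1/\sigma$ in $\C_+$ and a.e.\ on $\R$.

Let $t\in E$ satisfy $\|Y(t)\|\le\lambda\delta^2$. Put $h:=([F]_V(t)+i)^{-1}u(t)$
and $u':=u-ih=[F]_V(t)h$. Since $\|h\|\le\eta\le1/16$, the choice of $B$ gives
\[
\|(Z-i\sigma)u'\|\le\delta^2+2n\eta+2\lambda\delta^2+\delta^{-2}\eta
\le3\lambda\delta^2=\sigma/4 .
\]
Hence $\|u-i\sigma Z^{-1}u\|\le1/4+2\eta\le1/2$, and so
$|(Z^{-1}u,u)|\ge1/(2\sigma)$. By \eqref{schur} and \eqref{osc}, at these points
\[
|m(t)-m_{n,-i\sigma}(t)|\ge\frac{\pi^2\rho(t)^2}{24\lambda}-o(1),
\]
where $o(1)\to0$ in measure. By \eqref{Ybound}, for large $n$ these points fill at
least a third of $\Delta$. Thus $m_{n,-i\sigma_n}$ does not converge to $m$ in
measure on $\Delta$.

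\emph{Step 5: return to self-adjoint parameters.} For $z\in\C_+$ the function
$a\mapsto(m_{n,a}(z)+i)^{-1}$ is holomorphic and bounded by $1$ in the lower
half-plane, and continuous up to $\R$. Therefore
\[
\frac1{m_{n,-i\sigma}+i}=\int_\R\frac1{m_{n,a}+i}\,
\frac{\sigma\,da}{\pi(a^2+\sigma^2)} .
\]
By Fubini's theorem and dominated convergence this also holds for the boundary
values a.e. Suppose that $\beta_\Delta$ is continuous at $0$. By \eqref{small},
$(m_{n,a}+i)^{-1}\to(m+i)^{-1}$ in $L^1(\Delta,\omega)$, uniformly in $a\in[-1,1]$.
The remaining $a$ carry weight $O(\sigma_n)$. It follows that
$m_{n,-i\sigma_n}\to m$ in measure on $\Delta$, contrary to Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $\{S,S_0\}$ from Proposition \ref{disc}. By Theorem \ref{generic}(i), among the
$\gS_p$-perturbations of $A_0\oplus S_0$ there is one, $\wt A$, whose multiplicity
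function is a.e.\ the least. In particular $N_{\wt A}\le N_{A_0}+1$. Let
\[
\Delta:=\{t\in\cG_p:\ N_{\wt A}(t)=N_{A_0}(t)+1<\infty\}.
\]
On $\Delta$ no $\gS_p$-perturbation lowers the multiplicity of $A_0\oplus S_0$. By
Theorem \ref{crit}(i), $\beta_\Delta$ is continuous at $0$. By Proposition
\ref{disc}, $\Delta$ is a null set.
\end{proof}

Corollary \ref{iff} now follows from Theorem \ref{main} and Lemma \ref{Gp}(iv).

\subsection{Infinitely many equal summands}

\begin{proof}[Proof of Theorem \ref{copies}]
We may take $M=M'\oplus M'\oplus\cdots$, where $M'$ is the Weyl function of one
summand \cite[Theorem 5.3]{MN1}. Then $\cG:=\cG(M)=\cG(M')$. Given $\eps>0$, we
construct a compact $K=K^*$ with $\|K\|\le2\eps$ and $N_K\ge1$ on a set
$E\subset\cG$ with $\omega(\cG\setminus E)\le\eps$. This suffices: split the copies
into infinitely many infinite groups, use $\eps=2^{-j}$ on the $j$-th group, and
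apply the Borel--Cantelli lemma. The last assertion of the theorem then follows from
Theorem \ref{MN}.

\emph{Step 1: a recursion.} Put $\eps_n:=2^{-n}\eps$. For a unit vector $h$ let
$\ell_h:=-1/(M'h,h)$, a scalar $R$-function. By Lemma \ref{amp}, suitable finite
compressions of $M'$ have arbitrarily large norm on $\cG$ outside sets of
arbitrarily small measure. The numerical radius is at least half the norm. Hence
there are finite sets $J_n$ of unit vectors and a set $E$ as above such that
\[
\min_{h\in J_n}|\ell_h(t)|\le\eps_n/4,\qquad t\in E,\quad n\ge1 .
\]
Let $\phi(w):=\frac2\pi\int_{-1}^1\sqrt{1-a^2}\,(a-w)^{-1}da$. Then $|\phi|\le2$ in
$\C_+$, and there is $c\in(0,1]$ with $\im\phi(w)\ge c$ for $w\in\C_+$,
$|w|\le1/2$. Put $\theta_n:=\eps_n/(12|J_n|)$ and
\[
\Omega_n:=\{w:\ |w|\le\eps_n/4,\ \im w\ge c\theta_n/2\}\ne\emptyset .
\]
Choose a finitely supported probability measure $\nu_n$ on $[-1,1]$ whose transform
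$\phi_n(w):=\int(a-w)^{-1}d\nu_n(a)$ satisfies $|\phi_n-\phi|\le c/2$ for
$\im w\ge c\theta_{n+1}/(2\eps_n)$. Define
\[
\Lambda_n(z,w):=\theta_n\sum_{h\in J_n}\phi_n\Big(\frac{\ell_h(z)+w}{\eps_n}\Big)
=\sum_{h\in J_n}\sum_a\frac{\theta_n\eps_n\nu_n(\{a\})}{\eps_na-\ell_h(z)-w}.
\]
Let $t\in E$ and $w\in\Omega_{n+1}$. In the first sum all terms have modulus at most
$3$ and positive imaginary part, and at least one has imaginary part $\ge c/2$.
Hence
\begin{equation}\label{inv}
\Lambda_n(t,\Omega_{n+1})\subset\Omega_n\quad\text{for a.e. }t\in E .
\end{equation}

\emph{Step 2: the operator $K$.} Form a rooted tree in which each vertex of level
$n-1$ has one child for each $(h,a)\in J_n\times\supp\nu_n$. Give every vertex its
own copy of $M'$. To a vertex with label $(h,a)$ attach the vector $h$ in that copy,
and to the root a unit vector $f$. These vectors are orthonormal, and in this system
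$M$ is diagonal with entries $-1/\ell_h$.

Let $K$ vanish on their orthogonal complement and have the following non-zero
entries. At a vertex $(h,a)$ of level $n$ the diagonal entry is $\eps_na$, and the
entry joining this vertex to its parent is $(\theta_n\eps_n\nu_n(\{a\}))^{1/2}$. The
entries belonging to level $n$ form a finite rank operator of norm at most
$\eps_n+(\theta_n\eps_n|J_n|)^{1/2}\le2\eps_n$. So $K$ is compact and
$\|K\|\le2\eps$.

Let $K_n$ arise from $K$ by keeping the levels up to $n$ and subtracting a number
$w_n\in\Omega_{n+1}$ from the diagonal entries of level $n$. Then $K_n\to K$ in
norm. By \eqref{compr} and successive Schur complements,
\[
-1/(M_{K_n}(z)f,f)=\ell_f(z)+
\Lambda_1\big(z,\Lambda_2(z,\dots\Lambda_n(z,w_n)\dots)\big).
\]
By \eqref{inv} and (F1), the imaginary part of this $R$-function is at least
$\frac12c\theta_1\omega(z,E)$. Letting $n\to\infty$, we get the same bound for
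$-1/(M_K(z)f,f)$. Hence $\im(M_Kf,f)(t)>0$ a.e.\ on $E$, and $N_K\ge1$ there by
\eqref{mult}.
\end{proof}

\section{Examples}

We first show that the summand in Corollary \ref{iff} cannot be omitted.

\begin{proposition}\label{lac}
There is an $\infty$-stable pair with $N_{A_0}=0$ such that $\cG_p=[0,1]$ for every
$p>1$.
\end{proposition}

\begin{proof}
Let $n_k\ge2^{k+1}$ be increasing integers, to be chosen below, and
$c_k:=1/\log n_k$. On $\cH=\bigoplus\C^{n_k}$ put
\[
M(z):=\tan z\cdot I+\bigoplus_kY_k(z),\qquad
Y_k(z):=c_k\diag\Big(\frac1{j/n_k-z}\Big)_{j=1}^{n_k}.
\]
Then $N_{A_0}=0$ and $\cG(M)\subset[0,1]$. On $[0,1]$ we have
$\|Y_k(t)\|\ge c_kn_k$. The operator $D:=\bigoplus(k/(c_kn_k))^{1/2}I$ lies in
$\gS_{2p}$ for all $p>1$, so $\cG_p=[0,1]$. By Theorem \ref{MN} and \eqref{finrank},
it remains to arrange that $N_K=0$ on $[0,1]$ whenever $K=K^*$ and $\|K\|\le1/4$.

Let $Y^k:=Y_1\oplus\dots\oplus Y_k$ act in $V:=\bigoplus_{l\le k}\C^{n_l}$, and put
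$M^k:=\tan z\cdot I+Y^k\oplus0$. Let $\Phi:=(I+K\tan z)^{-1}K$. Since
$\im\Phi\le0$, the matrix function $\Psi:=((Y^k)^{-1}+[\Phi]_V)^{-1}$ is an
$R$-function with $\|\Psi(z)\|\le1/\im z$. Moreover,
\[
(I+KM^k)^{-1}=\big(I-\Phi(\Psi\oplus0)\big)(I+K\tan z)^{-1},
\]
and $|\tan z|\le2$ for $0\le\re z\le1$. Apply (F1) to $\Psi(\cdot+iy)$. We obtain
$R_k\ge1$, depending only on $n_1,\dots,n_k$, such that for all $K$ and $y>0$
\[
\|(I+KM^k(t+iy))^{-1}\|\le R_k
\]
for $t\in[0,1]$ outside a set of measure $1/k$.

Choose $y_k\le1/k$ so small that $\|\im M^k(t+iy_k)\|\le1/(kR_k^2)$ on $[0,1]$
outside a set of measure $1/k$. Then choose $n_{k+1}$ so large that
$c_{k+1}\le y_k/(kR_k^2)$. At $z=t+iy_k$ this gives $\|M-M^k\|\le1/(kR_k^2)$. Hence,
outside a set of measure $2/k$, we have $\|(I+KM)^{-1}\|\le2R_k$ and
$\|\im M\|\le2/(kR_k^2)$, so that $\|\im M_K(t+iy_k)\|\le8/k$ by \eqref{imK}. Thus
$N_K=0$ on $[0,1]$.
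\end{proof}

\begin{remark}
Corollary \ref{iff} fails for infinite multiplicity. Let $M=iI\oplus M'$, where the
first summand is infinite-dimensional and $M'$ is any Weyl function, for instance
that of Proposition \ref{lac}. We argue as in \cite[Theorem 5.12]{MN1}. For a
finite-dimensional subspace $V$ of the first summand and $K=K^*$, the identity
$\im M_K=M_K^*\im(-M^{-1})M_K$ gives $\im[M_K]_V\ge[M_K]_V^*[M_K]_V$. Since
$[M_K]_V(t)$ is invertible a.e., $N_K=\infty$ a.e. So the pair is $p$-stable, and it
remains so after adding any summand, although it need not be $p$-regular.
\end{remark}

\begin{remark}
The classes of $p$-regular pairs are all different, so for $p<\infty$ Theorem
\ref{main}(i) covers pairs to which Theorem \ref{MN} does not apply. Let
$1<p<\infty$, let $(c_n)$ be a positive sequence in
$\ell^q\setminus\bigcup_{r<q}\ell^r$, and put
\[
M(z):=\tan z\cdot I+\diag\big(c_n/(t_n-z)\big),
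\]
with independent points $t_n$ uniformly distributed in $[0,1]$. The pair is
$p$-regular by Lemma \ref{Gp}(iii). If $p_1>p$, there is
$D=\diag(d_n)\in\gS_{2p_1}$ with $\sum d_n^2c_n=\infty$. By the second
Borel--Cantelli lemma and Fubini's theorem, almost surely
$\sup_nd_n^2c_n/|t-t_n|=\infty$ for a.e.\ $t\in[0,1]$. Hence almost surely
$\cG_{p_1}=[0,1]$ for all $p_1>p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Az} N. Azamov, Limiting absorption principle for perturbed operator,
arXiv:2110.01000.

\bibitem{BE} M. Sh. Birman, S. B. Entina, Stationary approach in abstract
scattering theory, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 401--430.

\bibitem{BK} M. Sh. Birman, M. G. Krein, On the theory of wave operators and
scattering operators, Dokl. Akad. Nauk SSSR 144 (1962), 475--478.

\bibitem{BP} S. V. Breimesser, D. B. Pearson, Asymptotic value distribution for
solutions of the Schr\"odinger equation, Math. Phys. Anal. Geom. 3 (2000),
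385--403.

\bibitem{DM1} V. A. Derkach, M. M. Malamud, Generalized resolvents and the boundary
value problems for Hermitian operators with gaps, J. Funct. Anal. 95 (1991), 1--95.

\bibitem{DM2} V. A. Derkach, M. M. Malamud, The extension theory of Hermitian
operators and the moment problem, J. Math. Sci. 73 (1995), 141--242.

\bibitem{GMN} F. Gesztesy, K. A. Makarov, S. N. Naboko, The spectral shift operator,
Oper. Theory Adv. Appl. 108 (1999), 59--90; arXiv:math/9901112.

\bibitem{GG} V. I. Gorbachuk, M. L. Gorbachuk, \emph{Boundary Value Problems for
Operator Differential Equations}, Kluwer, 1991.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LT} C. Liaw, S. Treil, General Clark model for finite-rank perturbations,
Anal. PDE 12 (2019), 449--492; arXiv:1706.01993.

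\bibitem{MN1} M. M. Malamud, H. Neidhardt, On the unitary equivalence of absolutely
continuous parts of self-adjoint extensions, J. Funct. Anal. 260 (2011), 613--638.
Statement numbers refer to arXiv:0907.0650.

\bibitem{MN2} M. M. Malamud, H. Neidhardt, Sturm--Liouville boundary value problems
with operator potentials and unitary equivalence, J. Differential Equations 252
(2012), 5875--5922. Statement numbers refer to arXiv:1102.3849.

\bibitem{Pe} D. B. Pearson, Singular continuous measures in scattering theory, Comm.
Math. Phys. 60 (1978), 13--36.

\bibitem{Si} B. Simon, Operators with singular continuous spectrum: I. General
operators, Ann. of Math. 141 (1995), 131--145.

\bibitem{SS} B. Simon, T. Spencer, Trace class perturbations and the absence of
absolutely continuous spectra, Comm. Math. Phys. 125 (1989), 113--125.

\bibitem{SF} B. Sz.-Nagy, C. Foias, \emph{Harmonic Analysis of Operators on Hilbert
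Space}, North-Holland, 1970.

\bibitem{Ya} D. R. Yafaev, \emph{Mathematical Scattering Theory: General Theory},
Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
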